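\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Invariant densities at critical points]{A short proof of the
asymptotics of invariant densities for 1D-systems with random switching}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorems of Bakhtin, Hurth and Mattingly
on invariant densities for randomly switched flows on the line. Their
asymptotic formulas at critical points are obtained in all cases without
assuming that the vector fields are analytic.
\end{abstract}

\maketitle

\section{Introduction}

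This paper concerns the invariant densities of a point that moves on the real
line under finitely many vector fields, the active field being selected by a
Markov chain.

Bakhtin, Hurth and Mattingly~\cite{BHM} proved that these densities are smooth
wherever no vector field vanishes, and they found the leading term of a
density at a simple zero of its vector field. Their complete list of leading
terms is for analytic vector fields. Without analyticity, they obtain a part
of it. We give a short proof of the complete list that does not use
analyticity (Theorem~\ref{thm:asymptotics}). This also decides the case left
open in their boundedness criterion (Corollary~\ref{co:bounded}). Smoothness
(Theorem~\ref{thm:smoothness}) comes out along the way, so all three theorems
of~\cite{BHM} are covered.

For smoothness, a simpler route than that of~\cite{BHM} is already known.
Applying distribution theory to the Kolmogorov forward equation,
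Hahn~\cite{Hahn} showed that nonvanishing $\Cs^k$ vector fields give $\Cs^k$
densities, even with position-dependent rates and resetting.
Theorem~\ref{thm:smoothness} is a case of that result. We use the same
equation in integrated form, which avoids distributions, and claim no further
novelty for this part.

Our contribution is the proof of the asymptotics. For two vector fields, the
densities can be computed explicitly~\cite[Proposition 3.12]{Faggionato}. For
more than two, sufficient conditions for boundedness were given by Bal\'azs et
al.~\cite{Balazs}, and the exponent can be predicted by a dominant-balance
argument (see, e.g.,~\cite[Section 13.5.3]{Bianucci}). The only complete proof
we know of is the one in~\cite{BHM}. It combines an expansion of the semigroup
over switching sequences, a description of the support through minimal
invariant sets and ergodic decomposition, and the theory of regular singular
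points for linear systems, including the resonant case.

We need none of these three tools. The starting point is the balance of mass
on a half-line. This is a level-crossing identity of a kind familiar in
queueing theory~\cite{Brill}, and we derive it with the test functions used by
Borovkov and Last~\cite[Section 3]{Borovkov}. It implies that the probability
fluxes add up to zero, and that each flux becomes monotone when multiplied by
an integrating factor. The integrating factor appears
in~\cite[Section 7.1 and Appendix A]{BHM}. The vanishing of the total flux is
also known~\cite{Balazs}, and for two vector fields it reduces the problem to a
scalar differential equation (see~\cite[proof of Theorem 3.2]{HK}). We add two
observations. First, monotonicity gives all the information on the support
that is needed. Second, at an endpoint of the support, the vanishing of the
total flux gives a scalar differential \emph{inequality} for any number of
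vector fields. This inequality takes the place of the theory of regular
singular points.

Section~\ref{sec:definitions} fixes the setting, and
Section~\ref{sec:results} contains the statements. The balance equation is
presented in Section~\ref{sec:equation}. From it we deduce smoothness in
Section~\ref{sec:smoothness}, the facts about the support in
Section~\ref{sec:support}, and the asymptotics in
Section~\ref{sec:asymptotics}. The equation itself is verified in
Section~\ref{sec:proof_equation}. The appendix matches our case distinction
with that of~\cite{BHM}. The proofs use no result from the papers cited above.

\section{Definitions and Notation} \label{sec:definitions}

We work with the model of~\cite{BHM}. Let $S=\{1,\ldots,n\}$ with $n\geq 2$,
and let $(u_i)_{i\in S}$ be forward-complete $\Cs^1$ vector fields on $\R$.
Let $A$ be a continuous-time Markov chain on $S$ that jumps from $i$ to
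$j\neq i$ at a constant rate $\lambda_{i,j}>0$, and put
$\lambda_i:=\sum_{j\neq i}\lambda_{i,j}$. The continuous process $X$ solves
\begin{equation*}
 \dot X_t=u_{A_t}(X_t)
\end{equation*}
between the jumps of $A$. Given $A_0$, the chain is independent of $X_0$.

Throughout, $\mu$ is an invariant probability measure of the Markov process
$(X,A)$, of the form $\mu(d\eta\times\{i\})=\rho_i(\eta)\,d\eta$. The
nonnegative functions $\rho_i\in L^1(\R)$ are the {\bf invariant densities}.
Pointwise statements about them refer to the representatives fixed in
Section~\ref{sec:equation}, for which $\rho_i$ is continuous on
$\{u_i\neq0\}$. The rate at which switching brings mass into state $i$ is
\begin{equation*}
 \bar\rho_i:=\sum_{j\neq i}\lambda_{j,i}\rho_j.
\end{equation*}

A zero of $u_i$ is a {\bf critical point} of $u_i$, and a point at which no
vector field vanishes is {\bf noncritical}. We write $f\sim g$ if
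$f(\eta)/g(\eta)\to1$ as $\eta\downarrow0$. The symbols $O$ and $o$ refer to
the same limit.

\section{Main results} \label{sec:results}

\subsection{Smoothness at noncritical points}

\begin{theorem} \label{thm:smoothness}
Let $k\geq1$, and let $I$ be an open interval of noncritical points on which
all the vector fields are $\Cs^k$. Then all the invariant densities are
$\Cs^k$ on $I$.
\end{theorem}

This contains~\cite[Theorem 1]{BHM}, where the vector fields are required to
have one more derivative.

\subsection{Asymptotics at critical points} \label{subsec:asymptotics}

As in~\cite[Section 3.2]{BHM}, assume that
\begin{equation} \label{f:assumption}
 u_1(\eta)=-a\eta+O(\eta^2)\ \text{ with } a\neq0,
 \qquad u_i(0)\neq0\ \text{ for } i>1.
\end{equation}
Fix $\delta>0$ such that $u_1$ has no zero in $(0,\delta]$ and
$u_2,\ldots,u_n$ have none in $[-\delta,\delta]$. Then $\rho_1$ is continuous
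on $(0,\delta]$ and $\bar\rho_1$ is continuous on $[-\delta,\delta]$.

We say that there is {\bf mass to the right} of $0$ if
$\mu((0,\epsilon)\times S)>0$ for every $\epsilon>0$, and we define mass to the
left in the same way. There are three possibilities.
\begin{enumerate}[(A)]
 \item There is no mass to the right of $0$.
 \item There is mass on both sides of $0$.
 \item There is mass to the right of $0$, but not to the left.
\end{enumerate}
These are the cases with the same names in~\cite{BHM}, see
Appendix~\ref{sec:cases}. In case A, $\rho_1(\eta)=0$ for all small $\eta>0$.

\begin{theorem} \label{thm:asymptotics}
Assume~\eqref{f:assumption}. The following statements hold, with $c$ denoting
a positive constant.
\begin{enumerate}
 \item In case B, we have $\bar\rho_1(0)>0$ and
 \begin{equation*}
  \rho_1(\eta)\sim
  \begin{cases}
   c\,\eta^{\frac{\lambda_1}{a}-1} & \text{if } \lambda_1<a,\\[4pt]
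   -\dfrac{\bar\rho_1(0)}{a}\,\ln(\eta) & \text{if } \lambda_1=a,\\[10pt]
   \dfrac{\bar\rho_1(0)}{\lambda_1-a} & \text{if } \lambda_1>a>0
   \text{ or } a<0.
  \end{cases}
 \end{equation*}
 \item In case C, we have $\bar\rho_1(0)=0$, $a>0$ and, whatever the value of
 $\lambda_1$,
 \begin{equation*}
  \rho_1(\eta)\sim c\,\eta^{\frac{\lambda_1}{a}-1}.
 \end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
For analytic vector fields and $a>0$, this is~\cite[Theorem 2]{BHM}, with the
coefficient of the logarithm made explicit. The limits and bounds for
nonanalytic vector fields in~\cite[Theorem 3]{BHM}, including the statement on
$a<0$, can be read off as well.
\end{remark}

\begin{corollary} \label{co:bounded}
In case B, $\rho_1$ is bounded on $(0,\delta]$ if and only if $\lambda_1>a$.
In case C, it is bounded on $(0,\delta]$ if and only if $\lambda_1\geq a$.
\end{corollary}

For nonanalytic vector fields, case C with $\lambda_1=a$ is left undecided
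in~\cite[Corollary 1]{BHM}.

\section{An integral equation for the densities} \label{sec:equation}

In equilibrium, the mass that the flow carries into $(\eta,\infty)\times\{i\}$
has to make up for the net loss of this set through switching. The next lemma,
proved in Section~\ref{sec:proof_equation}, expresses this balance.

\begin{lemma} \label{lm:balance}
For every $i\in S$ and almost every $\eta\in\R$,
\begin{equation} \label{f:balance}
 u_i(\eta)\rho_i(\eta)=\varphi_i(\eta),\quad\text{where}\quad
 \varphi_i(\eta):=\int_\eta^\infty
 \bigl(\lambda_i\rho_i(\zeta)-\bar\rho_i(\zeta)\bigr)\,d\zeta.
\end{equation}
\end{lemma}

The {\bf flux} $\varphi_i$ is bounded and absolutely continuous. From now on,
we take $\rho_i=\varphi_i/u_i$ at every point of the open set $\{u_i\neq0\}$.
This representative is continuous and nonnegative there.

We record two identities. Since $\sum_i\bar\rho_i=\sum_i\lambda_i\rho_i$,
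\begin{equation} \label{f:total_flux}
 \sum_{i\in S}\varphi_i\equiv0.
\end{equation}
Next, on an interval free of zeros of $u_i$, let $w_i$ be an {\bf integrating
factor}, i.e.\ the exponential of a primitive of $\lambda_i/u_i$. Then
$w_i\varphi_i$ is locally absolutely continuous, and almost everywhere on the
interval
\begin{equation} \label{f:monotone}
 (w_i\varphi_i)'=w_i\,(\lambda_i\rho_i+\varphi_i')=w_i\bar\rho_i\geq0.
\end{equation}

\section{Smoothness of the densities} \label{sec:smoothness}

\begin{proof}[Proof of Theorem~\ref{thm:smoothness}]
All the densities are continuous on $I$. If they are all $\Cs^m$ on $I$ for
some $m<k$, then every $\varphi_i$ is $\Cs^{m+1}$ on $I$ by its definition, and
so is every $\rho_i=\varphi_i/u_i$. The theorem follows by induction.
\end{proof}

\section{The support near a critical point} \label{sec:support}

In this section and the next, we assume~\eqref{f:assumption}.

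\begin{lemma} \label{lm:support}
In case B, $\rho_i(0)>0$ for all $i>1$. In case C, $\rho_i(0)=0$ and
$u_i(0)>0$ for all $i>1$, and moreover $a>0$.
\end{lemma}

\begin{proof}
Suppose that $\rho_i(0)=0$ for some $i>1$. On $[-\delta,\delta]$, the function
$w_i\varphi_i=w_iu_i\rho_i$ is nondecreasing by~\eqref{f:monotone}, and it
vanishes at $0$. It is nonnegative if $u_i(0)>0$ and nonpositive if
$u_i(0)<0$. It therefore vanishes identically on
\begin{equation*}
 J:=\begin{cases}
     (-\delta,0) & \text{if } u_i(0)>0,\\
     (0,\delta) & \text{if } u_i(0)<0.
    \end{cases}
\end{equation*}
Thus $\rho_i=0$ on $J$ and, by~\eqref{f:monotone}, $\bar\rho_i=0$ almost
everywhere on $J$. As all switching rates are positive, $\mu(J\times S)=0$.

In case B this is impossible, so $\rho_i(0)>0$ for all $i>1$. In case C,
continuity gives $\rho_i(0)=0$ for all $i>1$. Since $J$ cannot be $(0,\delta)$,
we get $u_i(0)>0$. If in addition $a$ were negative, all the vector fields
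would be positive on $(0,\delta)$. By~\eqref{f:total_flux}, all the densities
would then vanish there, which is case A.
\end{proof}

\section{Asymptotics of the densities} \label{sec:asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
The assertions about $\bar\rho_1(0)$ and the sign of $a$ follow from
Lemma~\ref{lm:support}. Put $\kappa:=\lambda_1/a$. By~\eqref{f:assumption}, the
function $\lambda_1/u_1(x)+\kappa/x$ is bounded on $(0,\delta]$. On this
interval we may therefore use the integrating factor
\begin{equation*}
 w_1(\eta):=\eta^{-\kappa}\exp\Bigl(\int_0^\eta
 \Bigl(\frac{\lambda_1}{u_1(x)}+\frac{\kappa}{x}\Bigr)dx\Bigr)
 \sim\eta^{-\kappa}.
\end{equation*}
Let $H:=-w_1\varphi_1=-w_1u_1\rho_1$. By~\eqref{f:monotone} and continuity of
$\bar\rho_1$, the function $H$ is $\Cs^1$ on $(0,\delta]$, and
\begin{equation} \label{f:H}
 H'=-w_1\bar\rho_1,\qquad
 \rho_1(\eta)=\frac{1+o(1)}{a}\,\eta^{\kappa-1}H(\eta).
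\end{equation}

\medskip

\noindent\emph{Case C, and case B with $\lambda_1<a$.}
Here $a>0$, so $H$ is nonnegative and nonincreasing. It is not identically
zero, since otherwise $\rho_1$ and $\bar\rho_1$ would vanish on $(0,\delta)$
and we would be in case A. Hence $H$ has a limit $H(0+)\in(0,\infty]$. Once we
know that $H$ is bounded, \eqref{f:H} gives
$\rho_1(\eta)\sim c\,\eta^{\kappa-1}$ with $c=H(0+)/a$.

If $\lambda_1<a$, then $H'=O(\eta^{-\kappa})$ is integrable on $(0,\delta)$,
so $H$ is bounded. In case C, the vector fields $u_2,\ldots,u_n$ are positive
on $[0,\delta]$ by Lemma~\ref{lm:support}. Choose $K>0$ such that
$\lambda_{i,1}\leq Ku_i$ on $[0,\delta]$ for all $i>1$. Then,
by~\eqref{f:total_flux},
\begin{equation*}
 -H'=w_1\sum_{i>1}\lambda_{i,1}\rho_i
 \leq Kw_1\sum_{i>1}\varphi_i=-Kw_1\varphi_1=KH.
\end{equation*}
So $e^{K\eta}H(\eta)$ is nondecreasing, and $H\leq e^{K\delta}H(\delta)$ on
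$(0,\delta]$.

\medskip

\noindent\emph{Case B with $\lambda_1\geq a$.}
Now $\kappa\geq1$ or $\kappa<0$. Since $\bar\rho_1(0)>0$,
\begin{equation*}
 H'(\eta)\sim-\bar\rho_1(0)\,\eta^{-\kappa}.
\end{equation*}
If $\kappa\geq1$, we integrate this relation over $(\eta,\delta)$. The integral
diverges as $\eta\downarrow0$, so the term $H(\delta)$ is negligible. If
$\kappa<0$, then $H(0+)=0$ because $w_1(0+)=0$ and $\varphi_1$ is bounded, and
we integrate over $(0,\eta)$. The result is
\begin{equation*}
 H(\eta)\sim
 \begin{cases}
  -\bar\rho_1(0)\ln(\eta) & \text{if } \kappa=1,\\[4pt]
  \dfrac{\bar\rho_1(0)}{\kappa-1}\,\eta^{1-\kappa}
  & \text{if } \kappa>1 \text{ or } \kappa<0.
 \end{cases}
\end{equation*}
As $a(\kappa-1)=\lambda_1-a$, substitution into~\eqref{f:H} finishes the
proof.
\end{proof}

\section{Proof of Lemma~\ref{lm:balance}} \label{sec:proof_equation}

Let $h$ be a continuous function with compact support, and let
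$f(\zeta):=\int_{-\infty}^{\zeta}h(\eta)\,d\eta$. Start $(X,A)$ from $\mu$.
The function $f$ is bounded and $\E[f(X_t)\one_{\{A_t=i\}}]$ does not depend
on $t$, so for $t>0$,
\begin{equation} \label{f:stationarity}
 \E\Bigl[\frac{f(X_t)-f(X_0)}{t}\,\one_{\{A_t=i\}}\Bigr]
 =\E\Bigl[f(X_0)\,\frac{\one_{\{A_0=i\}}-\one_{\{A_t=i\}}}{t}\Bigr].
\end{equation}
We let $t\downarrow0$. The random variable on the left is bounded in absolute
value by $\max_j\|hu_j\|_\infty$. Since the first jump of $A$ occurs at a
positive time, it converges almost surely to
$h(X_0)u_i(X_0)\one_{\{A_0=i\}}$. The left side thus tends to
$\int hu_i\rho_i$.

With $p_t(j,i)$ denoting the transition probabilities of $A$, the right side
of~\eqref{f:stationarity} equals
\begin{equation*}
 \sum_{j\in S}\frac{p_0(j,i)-p_t(j,i)}{t}\int_\R f\rho_j\,d\zeta,
\end{equation*}
which tends to $\int f\,(\lambda_i\rho_i-\bar\rho_i)$. By Fubini's theorem,
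this last integral is $\int h\varphi_i$. Hence
$\int h\,(u_i\rho_i-\varphi_i)=0$ for every $h$ as above,
and~\eqref{f:balance} follows. \qed

\appendix

\section{How cases A, B and C relate to the original ones} \label{sec:cases}

In~\cite{BHM}, the three cases are defined in terms of closed intervals that
make up the support of $\mu(\cdot\times S)$. Each of these is the closure of an
open interval that is invariant under all the forward flows. We check that each
of the original cases implies ours with the same name.

Case A is the same in both papers. In the original case B, $0$ is an interior
point of one of the intervals, so there is mass on both sides of $0$.

In the original case C, $0$ is the left endpoint of one of the intervals. There
is then mass to the right of $0$, and invariance together
with~\eqref{f:assumption} forces $u_i(0)>0$ for all $i>1$. If there were mass
to the left as well, Lemma~\ref{lm:support} and~\eqref{f:total_flux} would give
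\begin{equation*}
 \varphi_1(0)=-\sum_{i>1}u_i(0)\rho_i(0)\neq0.
\end{equation*}
Then $\rho_1(\eta)\sim-\varphi_1(0)/(a\eta)$ would not be integrable. So we are
in our case C.

\end{document}
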